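\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}

\title{Non-monotone minimizers of the nonlocal Allen--Cahn energy on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the line, the only energy minimizers of the Allen--Cahn equation are the two pure phases and the monotone layers. This is the first case of the De Giorgi classification of minimizers. In this paper, we prove that it fails for general translation invariant nonlocal diffusion. For every $s\in(0,1]$, one can add to $(-\Delta)^s$ a convolution operator with a smooth, even, nonnegative kernel of arbitrarily small mass, so that the equation has a class A minimizer on $\R$ with infinitely many transitions. The same construction gives a translation invariant ferromagnetic Ising chain with a ground state having infinitely many domain walls.

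Moreover, we prove that all minimizers are monotone if the kernel is nonincreasing in the distance, or if its tail decays at an explicit polynomial rate.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020):} 35R11, 35B08, 47G20, 82B20
\end{abstract}

\section{Introduction}

The Allen--Cahn equation $-\Delta u+F'(u)=0$ describes interfaces between two phases. A form of De Giorgi's conjecture, proved by Savin \cite{Sav}, states that its nonconstant minimizers in $\R^N$, $N\le7$, are monotone functions of one variable. There are counterexamples for $N\ge8$ \cite{LWW}. See \cite{CFFFS,LLWWWW} for recent progress on stable solutions, and \cite{LWWW} for a stable counterexample to an anisotropic version in $\R^4$. Models with long range interactions replace the Laplacian by a nonlocal operator, and one asks how much of the classification survives. We study this question on the line.

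Throughout, $s\in(0,1]$, and $F\in C^\infty(\R)$ is even and nonnegative, with $F>0$ on $(-1,1)$, $F(1)=0$ and $F''(1)>0$. Examples are $(1-u^2)^2/4$ and $1+\cos\pi u$. A \textbf{kernel} is an even nonnegative function $J\in L^1(\R)$. Set
\[
\cI_Ju(x)=\int\big(u(x)-u(x+z)\big)J(z)\,dz,\qquad \cL=(-\Delta)^s+\cI_J,
\]
and consider the equation
\begin{equation}\label{eq}
\cL u+F'(u)=0.
\end{equation}
Let $\langle u,\varphi\rangle=\int\varphi\,\cL u$ be the Dirichlet form of $\cL$. Adding a compactly supported function $\varphi$ to $u$ changes the energy by
\[
\cE(u;\varphi)=\langle u,\varphi\rangle+\tfrac12\langle\varphi,\varphi\rangle+\int\big(F(u+\varphi)-F(u)\big).
\]

\begin{defn}
Let $\Omega$ be an open interval. A measurable function $u:\R\to[-1,1]$, locally Lipschitz in $\Omega$, is a \textbf{minimizer in $\Omega$} if $\cE(u;\varphi)\ge0$ for all Lipschitz $\varphi$ with compact support in $\Omega$. If $\Omega=\R$, we call $u$ a \textbf{class A minimizer}.
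\end{defn}

Monotone minimizers were constructed by Alberti and Bellettini \cite{AB} for convolution operators, and in \cite{CS,PSV} for the fractional Laplacian. For kernels without regularity, the following is known.

\begin{thm}[Cozzi and Passalacqua \cite{CP}]\label{CP}
Let $s\in(0,1)$, and let $K$ be even with
$c|z|^{-1-2s}1_{|z|<r_0}\le K(z)\le C|z|^{-1-2s}$ for some $c,C,r_0>0$. Then the equation $\cI_Ku+F'(u)=0$, with $\cI_K$ taken as a principal value, has an odd, strictly increasing class A minimizer with limits $\pm1$. Up to translations, it is the only nondecreasing solution with these limits.
\end{thm}

To classify minimizers, one must also exclude those that are not monotone. The usual method compares a solution with its translates; see \cite{SV,CSV,Buc}, and \cite{HRSV} for a Liouville type argument with compactly supported kernels. It uses translation invariance and the maximum principle, which hold for every kernel. It also uses a cutoff, whose cost is controlled by decay or regularity assumptions. To our knowledge, it has been open whether such assumptions are needed on the line.

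\begin{problem}\label{prob}
Let $J$ be an arbitrary kernel. Is every class A minimizer of \eqref{eq} monotone?
\end{problem}

There is a parallel question in Aubry--Mather theory. Minimizers of a nearest neighbor chain do not cross their translates \cite{AL}. Bangert \cite{Ban} asked whether this holds for all minimizers of periodic variational integrals that stay at bounded distance from an affine function. For $F=1+\cos\pi u$, Problem \ref{prob} is the simplest nonlocal analog of his question. In this paper, we give a negative answer.

\begin{thm}\label{main}
For every $s\in(0,1]$ and $\varepsilon>0$, there is a smooth kernel $J$ with $\|J\|_{L^1}<\varepsilon$ such that \eqref{eq} has a class A minimizer $u$ with
\[
\limsup_{x\to\pm\infty}u(x)=1,\qquad\liminf_{x\to\pm\infty}u(x)=-1.
\]
\end{thm}

A \textbf{ground state} of the Ising chain with couplings $K$ is a configuration $\sigma\in\{\pm1\}^\Z$ whose energy $-\sum_{x<y}K(x-y)\sigma_x\sigma_y$ cannot be lowered by changing finitely many spins.

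\begin{thm}\label{ising}
For every $\varepsilon>0$, there are even couplings $K\ge0$ with $K(1)=1$ and $\sum_{z\ge2}K(z)<\varepsilon$ that admit a ground state with infinitely many sign changes.
\end{thm}

Our kernels are lacunary, and their tails decay like a power of $1/\log R$. The next theorem shows that a counterexample must be both irregular and slowly decaying.

\begin{thm}\label{pos}
Suppose that the kernel $J$ satisfies one of the following conditions.
\begin{enumerate}[(a)]
\item $J$ has bounded variation and $\int|z|\,|dJ(z)|<\infty$. This holds if $J$ is bounded and nonincreasing on $(0,\infty)$.
\item $\int_R^\infty J=o(R^{-\nu})$ as $R\to\infty$, where $\nu=\max\{1/2,\,1-2s\}$.
\end{enumerate}
Then every class A minimizer of \eqref{eq} is identically $\pm1$ or strictly monotone.
\end{thm}

\begin{rem}
\begin{enumerate}[a.]
\item Theorem \ref{main} includes small perturbations of the classical equation $-u''=u-u^3$. The equation is uniformly elliptic and invariant under all translations, so the transitions are not pinned by a lattice or a medium.
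\item We do not know the optimal decay in Theorem \ref{pos}(b). Theorem \ref{ising} concerns zero temperature only.
\end{enumerate}
\end{rem}

The proof of Theorem \ref{main} goes as follows. The kernel is a sum $\sum_kJ_k$ of pieces at widely separated scales, with masses $w_k=k^{-4}$. The minimizer follows a sign pattern $\tau_k$ at the $k$th scale. This pattern is held in place by the average of $24$ patterns at the next scale, which act on it through $J_{k+1}$. Since this force is weaker than the interactions at smaller scales, those interactions must nearly cancel. We arrange this by supporting $J_k$ near a set with no nontrivial averages, and by building the patterns from ideals of the semigroup that it generates. The cancellation is only approximate, so fine features must eventually disappear from the outer patterns. We remove them gradually by the identity $\sigma=\max(\sigma,H)+\min(\sigma,H)-H$, with $H$ a step function. Finally, an energy estimate and the sliding method of Berestycki and Nirenberg \cite{BN} carry the pattern inward, with summable errors in the positions of the transitions.

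The paper is organized as follows. Section \ref{sec:pre} collects facts on minimizers and layers. In Section \ref{sec:main}, we prove Theorems \ref{main} and \ref{ising}. In Section \ref{sec:pos}, we prove Theorem \ref{pos}.

\section{Preliminaries}\label{sec:pre}

\subsection{Regularity and maximum principles}
We use the following standard facts. A minimizer in $\Omega$ solves \eqref{eq} there. Bounded solutions on $\R$ are smooth with bounded derivatives. If all derivatives of $J$ are integrable, the same bounds hold for a minimizer in $\Omega$ at distance at least $1$ from $\partial\Omega$. They depend only on $s$, $F$ and upper bounds for the $L^1$ norms of $J$ and its derivatives. Minimizers in a bounded interval, with Lipschitz exterior data in $[-1,1]$, exist by the direct method.

Let $v$ be smooth with $v,v',v''$ bounded, and let $a$ be bounded. Suppose that $\cL v+av\ge0$ in an open set on which $\inf a>0$, and that $v\ge0$ outside this set. Then $v\ge0$ everywhere. A nonnegative solution of $\cL v+av=0$ on $\R$ is positive or identically zero.

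\subsection{Layers}
Let $Q_0$ be the odd increasing solution of $(-\Delta)^sQ_0+F'(Q_0)=0$ with limits $\pm1$. It is given by Theorem \ref{CP} if $s<1$, and by quadrature if $s=1$. By the strong maximum principle, $Q_0'>0$. Fix $\lambda,D>0$ and $\gamma\in(0,1/4)$ such that
\[
F''\ge\lambda\ \text{ on }[1-2\gamma,1+2\gamma],\qquad Q_0(D)\ge1-\gamma/4.
\]

\begin{lem}\label{layer}
There are $\varepsilon_0,c,C>0$ and $r_0\in(0,\gamma/4)$ with the following properties. Let $K$ be a kernel, let $\mu\ge0$, and let $g$ be odd and continuous, with $\|K\|_1+\mu+\|g\|_\infty\le\varepsilon_0$. Then
\[
(-\Delta)^sv+\cI_Kv+\mu v+F'(v)=g
\]
has a unique odd solution $v=v[K,\mu,g]$ with $\|v-Q_0\|_\infty\le r_0$. The map $g\mapsto v$ is $C$-Lipschitz in the supremum norm. The function $Q=v[K,0,0]$ is nondecreasing, has limits $\pm1$, and satisfies $Q'\ge c$ on $[-D-2,D+2]$.
\end{lem}

\begin{proof}
Consider $A=(-\Delta)^s+F''(Q_0)$ on bounded continuous odd functions. The inverse of $(-\Delta)^s+F''(1)$ is convolution with an integrable function, and $F''(Q_0)-F''(1)$ vanishes at infinity. By the Fredholm alternative, $A$ has a bounded inverse provided that it is injective.

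Suppose that $A\psi=0$, and put $t=\max_{[-D,D]}\psi/Q_0'$. Then $tQ_0'-\psi$ is nonnegative on $[-D,D]$, and hence on $\R$ by the maximum principle. It vanishes somewhere, so $\psi=tQ_0'$. Thus $\psi$ is both odd and even, and $\psi=0$.

The contraction principle now gives existence, uniqueness and the Lipschitz bound. It also gives $\|Q-Q_0\|_\infty\le C\|K\|_1$. By interpolation, $Q$ is close to $Q_0$ in $C^1$, which yields the lower bound for $Q'$. The maximum principle for the differentiated equation gives $Q'\ge0$ outside $[-D,D]$. The limits of $Q$ are zeros of $F'$ within $\gamma$ of $\pm1$, so they equal $\pm1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{The kernel}
Fix a smooth even probability density $\varrho$ supported in $[-1,1]$. The constants $c,C$ depend only on $s,F,\varrho$. The integer $k_0$ is large and is chosen last. For $k\ge k_0$, put
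\begin{gather*}
n_k=24k^3,\qquad w_k=k^{-4},\qquad d_k=\lceil13\log_2n_k\rceil,\qquad
\Lambda_{k_0}=10^{k_0},\qquad \Lambda_{k+1}=n_k^{14}\Lambda_k,\\
L_k=n_k\Lambda_k,\qquad M_k=n_k^3\Lambda_k,\qquad R_k=3n_k^{12}\Lambda_k.
\end{gather*}
When the level $k$ is clear, we write $n,L,M$ for $n_k,L_k,M_k$. Let $G_k=\{g_1,\dots,g_n\}$, where
\[
g_a=M(n^8+an^4+a^2).
\]
Define
\[
J_k(z)=\frac{w_k}{2n}\sum_{a=1}^n\big(\varrho(z-g_a)+\varrho(z+g_a)\big),\qquad J=\sum_{k\ge k_0}J_k.
\]
Then $\|J\|_1\le k_0^{-3}$. The choice of $G_k$ follows the construction of non-averaging sets from a parabola \cite{Bos}. It has the following property:
\begin{equation}\label{nonav}
g_{a_1}+\dots+g_{a_m}=pg_a,\quad 1\le m,p\le2n
\quad\Longrightarrow\quad m=p\ \text{ and }\ a_1=\dots=a_m=a.
\end{equation}
Indeed, comparing digits in base $n^4$ gives $m=p$, $\sum a_i=pa$ and $\sum a_i^2=pa^2$. Hence $\sum(a_i-a)^2=0$.

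We write $J_{<j}$, $J_{\ge j}$ and $J_{>j}$ for partial sums, and set
\[
\cL_j=(-\Delta)^s+\cI_{J_{<j}},\qquad W_j=\sum_{i\ge j}w_i\in[j^{-3}/3,\,j^{-3}],\qquad T_j=j^{-9}\Lambda_j.
\]
The kernel $J_{<j}$ is supported in $[-T_j,T_j]$, and $T_j\ge e^j$. So for any fixed smooth $\beta$ with $\beta,\beta',\beta''$ bounded,
\begin{equation}\label{cutoff}
\big|\cL_j[\beta(\cdot/\Lambda_j)]\big|\le C_\beta\big(\Lambda_j^{-2s}+j^{-18}\big)\le W_j^2.
\end{equation}
From now on, $Q=v[J,0,0]$. For all $j\ge k_0$,
\begin{equation}\label{tail}
1-Q(x)\le CW_j\qquad\text{for }x\ge\Lambda_j/20.
\end{equation}
To see this, note that $v=1-Q$ satisfies $\cL_jv+\lambda v\le2W_j$ on $(D,\infty)$. Compare $v$ with $3W_j/\lambda+\beta(x/\Lambda_j)$, where $\beta\ge0$ equals $2$ on $(-\infty,1/40]$ and $0$ on $[1/20,\infty)$.

\subsection{Patterns}
A \textbf{pattern} is a piecewise constant function $\sigma:\R\to\{\pm1\}$ with finitely many jumps. We ignore its values at the jumps. For a set $E$, put $\chi_E=2\cdot1_E-1$. A set of points is \textbf{$\Lambda$-separated} if its mutual distances are at least $\Lambda$.

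\begin{defn}
A pattern $\sigma$ is \textbf{$k$-increasing} on an interval if $\sigma(x+z)\ge\sigma(x)$ whenever $z\in G_k+[-\Lambda_k,\Lambda_k]$ and both points lie in the interval. It is \textbf{$k$-monotone} there if $\sigma$ or $-\sigma$ is $k$-increasing. It is \textbf{locally $k$-monotone} if it is $k$-monotone on each open interval of length $\Lambda_{k+1}$. A \textbf{$k$-core} is a pattern that is $k$-monotone on $\R$, and whose jumps are $\Lambda_k$-separated and lie in $[-R_k,R_k]$.
\end{defn}

A $k$-core has fewer than $2^{d_k}$ jumps. A pattern with at most one jump in an interval is $k$-monotone there for every $k$.

The \textbf{windows} of level $k$ are the intervals $\pm I_a$, where $I_a=g_a+[-L,L]$. Let $E_2$ be the union of the half-line $[(2n^9+\frac12)M,\infty)$ and all sums $I_{a_1}+\dots+I_{a_m}$ with $m\ge2$. Put
\[
E_1=E_2\cup\bigcup_aI_a,\qquad Z=[-M/10,M/10],\qquad E'=Z+E_1,\qquad E''=E'\cup Z.
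\]
Then $E_1+I_a\subset E_2$. A sum of more than $2n$ windows lies in the half-line. A sum of at most $2n$ windows is centered in $M\Z$ and has half-length at most $M/10$. It follows that $Z$, the windows, and $\pm E_2$ are pairwise disjoint, and that $\chi_{E'}$ and $\chi_{E''}$ are $k$-cores.

Let $B=(B_a)_{a\le n}$ be patterns with jumps in $[-L/4,L/4]$. Define
\[
\Phi_k^\pm[B](x)=\begin{cases}B_a(x\mp g_a)&x\in\pm I_a,\\ 1&x\in\pm E_2,\\-1&\text{otherwise.}\end{cases}
\]
Both $\Phi_k^+[B]$ and $-\Phi_k^-[B]$ are $k$-increasing on $\R$, whatever $B$ is.

In the next definition, $m$ counts the splittings needed to remove all features of level at most $k$.

\begin{defn}
For every $m\ge0$, let $\cP_{k_0-1}(m)$ consist of the two constant patterns. For $k\ge k_0$, put $\Gamma=2\Lambda_{k+1}$.
\begin{enumerate}[(a)]
\item For $0\le m\le d_k$, a pattern belongs to $\cP_k(m)$ if it coincides on $(-(m+1)\Gamma,(m+1)\Gamma)$ with a $k$-core having fewer than $2^{m+1}$ jumps, and its other jumps lie in $\{\pm i\Gamma:m<i\le d_k\}$.
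\item For $m>d_k$, the class $\cP_k(m)$ consists of the $k$-cores and the patterns $\Phi_k^\pm[B]$ with all $B_a\in\cP_{k-1}(m-d_k)$.
\end{enumerate}
\end{defn}

The patterns in $\cP_{k-1}(m)$ have their jumps in $[-2d_{k-1}\Lambda_k,2d_{k-1}\Lambda_k]\subset[-L_k/4,L_k/4]$, so (b) makes sense. The class $\cP_k(d_k)$ is the set of all $k$-cores. If all $B_a\in\cP_{k-1}(0)$, their jumps are $\Lambda_k$-separated, and so $\Phi_k^\pm[B]$ is a $k$-core.

\begin{lem}\label{split}
Let $\sigma\in\cP_k(m)$. Let $j=k_0$, or let $k_0\le j\le k$ satisfy $m\le d_j+\dots+d_k$.
\begin{enumerate}[(a)]
\item The jumps of $\sigma$ are $\Lambda_j$-separated, and $\sigma$ is locally $i$-monotone for $k_0\le i\le k$.
\item If $m\ge1$, there are $\sigma^1,\sigma^2,\sigma^3\in\cP_k(m-1)$ with the same limits at $\pm\infty$ as $\sigma$, and with
\[
\sigma\cdot(\sigma^1+\sigma^2+\sigma^3)\ge1.
\]
For every jump $y$ of $\sigma$, each $\sigma^l$ is either equal to $\sigma$ or constant on $(y-\Lambda_j,y+\Lambda_j)$, and the constant ones have sum zero.
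\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $k$. The case $k=k_0-1$ is trivial.

Suppose first that $m\le d_k$. The jumps are $\Lambda_k$-separated, which gives local $i$-monotonicity for $i<k$. An open interval of length $\Lambda_{k+1}$ either lies in $(-\Gamma,\Gamma)$ or contains at most one jump. This gives local $k$-monotonicity.

For (b), let $\sigma_0$ be the core of $\sigma$. If it has at most one jump, take three copies of $\sigma$. Otherwise we may assume that $\sigma_0$ is $k$-increasing. It then has limits $\pm1$ at $\pm\infty$. So it has $2r+1$ jumps, of which $r$ are downward, and $1\le r<2^m$. Choose a downward jump $q$ with at most $r/2$ downward jumps on each side, and let $H=\chi_{[q,\infty)}$. The three patterns
\[
\max(\sigma_0,H),\qquad\min(\sigma_0,H),\qquad-H
\]
are $k$-cores with fewer than $2^m$ jumps. Their sum is $\sigma_0$, and their jump sets partition that of $\sigma_0$. Let $\sigma^1,\sigma^2,\sigma^3$ equal these cores on $(-m\Gamma,m\Gamma)$, and equal $\sigma$ elsewhere. New jumps can occur only at $\pm m\Gamma$, so $\sigma^l\in\cP_k(m-1)$. Near a jump of $\sigma_0$, exactly one $\sigma^l$ equals $\sigma$, and the other two are opposite constants. Near any other jump of $\sigma$, all three equal $\sigma$.

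Now let $m>d_k$. If $\sigma$ is a $k$-core, then (a) is clear, and three copies of $\sigma$ give (b). Otherwise $\sigma=\Phi_k^\pm[B]$. The jumps that do not come from the $B_a$ are at distance at least $\Lambda_k$ from all other jumps. An open interval of length $\Lambda_k$ therefore lies in a window or contains at most one jump. So (a) follows by induction. For (b), split each $B_a$ by induction and put $\sigma^l=\Phi_k^\pm[B^l]$. Since $B_a^l$ and $B_a$ have the same limits, $\sigma^l$ differs from $\sigma$ only within $L/4$ of the centers of the windows. The required properties follow.
\end{proof}

\subsection{The pattern at each scale}
We now choose patterns $B^k=(B_a^k)_{a\le n_k}$ in $\cP_{k-1}(m_k)$, where
\[
m_{k_0}=1,\qquad m_{k+1}=m_k-1+d_k.
\]
Start with $B_a^{k_0}=1$. Given $B^k$, split each $B_a^k$ into $B_a^{k,1},B_a^{k,2},B_a^{k,3}$ by Lemma \ref{split}. For each $l=1,2,3$, take the eight patterns
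\[
\Phi_k^+[B^{k,l}],\quad\Phi_k^+[B^{k,l}],\quad\Phi_k^-[B^{k,l}],\quad\Phi_k^-[B^{k,l}],\quad1,\quad1,\quad\chi_{E''},\quad-\chi_{E'}.
\]
These $24$ patterns belong to $\cP_k(m_{k+1})$. Let $B^{k+1}$ be this list repeated $n_{k+1}/24$ times, and let $S_k$ be its average.

Put $j(k_0)=k_0$. For $k>k_0$, let $j(k)$ be the largest $j\ge k_0$ with $d_{k_0}+\dots+d_{j-1}<k-k_0$. Then $j(k)\le k-1$ and $m_k\le d_{j(k)}+\dots+d_{k-1}$. So Lemma \ref{split} applies to $B_a^k$ with $j=j(k)$. The function $j(k)$ is nondecreasing, and maximality gives $(j(k)+1-k_0)d_k\ge k-k_0$. Since $d_k=O(\log k)$, we obtain
\begin{equation}\label{lag}
j(k)\ge k^{0.9},\qquad W_{j(k)}^2\le k^{-5.4}.
\end{equation}

Define
\[
\tau_k(x)=\begin{cases}B_a^k(x\mp g_a)&x\in\pm I_a,\\1&x\in E_2\cup(-E_2),\\0&x\in Z,\\-1&\text{otherwise.}\end{cases}
\]
The jumps of $\tau_k$ that come from jumps of the $B_a^k$ are called \textbf{inner jumps}. Let $A^\pm$ be the union of the maximal open subintervals of $(-\Lambda_{k+1},\Lambda_{k+1})$ on which $\tau_k=\pm1$. For $A=A^\pm$ and $r\ge0$, set
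\[
A_r=\{x:[x-r,x+r]\subset A\}.
\]
For $x\in A_r$, let $N_z(x)$ be the number of terms of the maximal arithmetic progression with step $z$ that contains $x$ and lies in $A_r$.

\begin{lem}\label{shell}
Let $j=j(k)$.
\begin{enumerate}[(a)]
\item Outside $Z$, we have $\tau_kS_k\ge1/12$. On $Z$, every $B_b^{k+1}$ is constant and $S_k=0$.
\item Let $y$ be an inner jump. On $(y-\Lambda_j,y+\Lambda_j)$, a fraction $\alpha\ge1/12$ of the $B_b^{k+1}$ equal $\tau_k$. The others are constant there and have sum zero.
\item Let $y\in\pm I_a$ be an inner jump, and let $g\in G_j\cup\dots\cup G_k$, other than $g_a\in G_k$. Then $\tau_k=1$ on one of the two intervals $y\pm g+(-\Lambda_j,\Lambda_j)$, and $\tau_k=-1$ on the other.
\item Let $0\le r\le\Lambda_j$, $x\in A_r$ and $j\le i\le k$. For all $g\in G_i$ with at most one exception, $N_z(x)\ge n_i$ whenever $\big||z|-g\big|\le1$. In particular,
\[
\int\frac{(J_j+\dots+J_k)(z)}{N_z(x)}\,dz\le2\sum_{i\ge j}\frac{w_i}{n_i}\le W_j^2.
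\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $\chi_{E''}-\chi_{E'}=2\cdot1_Z$. Hence $S_k=\frac1{12}\sum_lB_a^{k,l}(\cdot\mp g_a)$ on $\pm I_a$, and $S_k=\tau_k/4$ outside the windows. On $\pm I_a$, the patterns of the list other than the $\Phi_k^\pm[B^{k,l}]$ are constant and have sum zero. So (a) and (b) follow from Lemma \ref{split}(b).

For (c), first let $g\in G_i$ with $i<k$. The interval of length $\Lambda_{i+1}$ centered at $y$ lies in the window, so $\tau_k$ is $i$-monotone on it. The claim follows because $\tau_k$ takes both values arbitrarily close to $y$. Next let $g=g_b\in G_k$ with $b\ne a$, and say $y\in I_a$. The interval around $y+g_b$ lies in $I_a+I_b\subset E_2$. The interval around $y-g_b$ lies within $L$ of $g_a-g_b$. This is a nonzero multiple of $M$ of modulus less than $n^8M/2$, so $\tau_k=-1$ there.

For (d), we may assume $z>0$. If $i<k$, an open interval of length $\Lambda_k$ lies in a window or contains at most one jump of $\chi_A$. So $\chi_A$ is locally $i$-monotone. Since $r+n_iz<\Lambda_{i+1}/2$, we can take $n_i$ steps from $x$ in one of the two directions without leaving $A_r$.

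Let $i=k$, $|z-g_a|\le1$ and $A=A^+$, and say $x>0$. If $x\le\Lambda_{k+1}/2$, we can take $n$ steps to the right, because $E_1+I_a\subset E_2$. Otherwise we can take $n$ steps to the left inside the half-line in $E_2$.

Finally, let $A=A^-$ and suppose that $N_z(x)<n$. We claim that
\begin{equation}\label{axis}
|x-\ell g_a|\le M/5\quad\text{for some integer }\ell\text{ with }0<|\ell|\le n.
\end{equation}
By \eqref{nonav}, this can hold for at most one $a$. There are $p,q\ge1$ with $p+q\le n$ such that $x+pz$ and $x-qz$ lie within $r$ of $E_1\cup(-E_1)\cup Z$. If one of them lies within $r$ of $Z$, then \eqref{axis} holds. The point $x+pz$ is not within $r$ of $-E_1$, since $x$ would then be within $r$ of $-E_2$. Likewise, $x-qz$ is not within $r$ of $E_1$.

In the remaining case, $x+pz$ and $qz-x$ both lie within $r$ of $E_1$. Their sum is at most $nz$. So they lie within $r$ of sums of $m$ and $m'$ windows, with $m+m'\le2n$. The centers of these windows add up to a multiple of $M$ at distance less than $M$ from $(p+q)g_a$, and hence to $(p+q)g_a$. By \eqref{nonav}, all the windows equal $I_a$ and $m+m'=p+q$. Thus $|x-(m-p)g_a|<M/10$. Since $x\notin Z$, we have $m\ne p$, which proves \eqref{axis}.
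\end{proof}

\subsection{Passing from one scale to the next}
For a pattern $B$, let $\delta_B(x)$ be $B(x)$ times the distance from $x$ to the jumps of $B$. If $B$ is constant, this is $\pm\infty$, and we set $Q(\pm\infty)=\pm1$. Put $e_k=k^{-1/5}$. We say that $u$ satisfies $(H_k)$ if
\[
Q(\delta_B(x)-e_k)-C_0W_{j(k)}\le u(\pm g_a+x)\le Q(\delta_B(x)+e_k)+C_0W_{j(k)}
\]
for all $g_a\in G_k$ and $|x|\le L_k/2$, where $B=B_a^k$. The constant $C_0$ will be fixed in Lemma \ref{fine}. The constants $C'$ below may depend on $C_0$, but $c$ and $C$ do not.

In this subsection, \emph{$u$ is a minimizer in $(-2\Lambda_{k+1},2\Lambda_{k+1})$ that satisfies $(H_i)$ for all $i>k$}. We abbreviate
\[
j=j(k),\qquad\Lambda=\Lambda_j,\qquad T=T_j,\qquad W=W_j.
\]

\begin{lem}\label{field}
On $[-\Lambda_{k+1},\Lambda_{k+1}]$, we have $|J_{>k+1}*u|\le C'W^2$. On $A^\pm_{\Lambda/20}$, we have $\pm J_{>k}*u\ge w_k/20$.
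\end{lem}

\begin{proof}
The value $J_i*u(x)$ is $w_i$ times the average of $\varrho*u(\pm g+x)$ over $g\in G_i$ and both signs. Let $i\ge k+2$. By Lemma \ref{shell}(a) at level $i-1$, the patterns $B_b^i$ are constant within $\Lambda_{i-1}\ge\Lambda_{j(i)}$ of $x$, and have sum zero there. So $(H_i)$ and \eqref{tail} give $|J_i*u(x)|\le C'w_iW$. Summing over $i$ gives the first claim.

For $B=B_b^{k+1}$, the jumps are $\Lambda$-separated. Hence $Q(\delta_B)$ differs from $B*(Q'/2)$ by at most $CW$. By $(H_{k+1})$,
\[
J_{k+1}*u=w_{k+1}\big(S_k*(Q'/2)*\varrho+o(1)\big),
\]
where $o(1)\to0$ uniformly as $k_0\to\infty$. Since $Q'/2$ is a probability density, the second claim follows from Lemma \ref{shell}(a), \eqref{tail} and \eqref{lag}.
\end{proof}

The next lemma determines $u$ away from the jumps of $\tau_k$.

\begin{lem}\label{coarse}
We have $|u-\tau_k|\le CW$ on $A^\pm_{\Lambda/10}$.
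\end{lem}

\begin{proof}
We treat $A=A^+$. For $A^-$, replace $u$ by $-u$. For $t\in[0,2]$, put $d(t)=\min(t,2-t)$. For small $\theta>0$,
\begin{equation}\label{pot}
F(1-\theta)-F(1-\theta-t)\le-c\theta\,d(t)+C\theta^2t,\qquad0\le t\le2-\theta.
\end{equation}
Indeed, put $v=1-\theta-t$. If $|v|\le1-\theta$, then $F(v)-F(1-\theta)\ge c\theta(1-\theta-|v|)$. The last factor equals $t$ when $v\ge0$. When $v<0$, it equals $2-t-2\theta$, and $t\ge1/2$. If $v<-1+\theta$, then $t\ge1$, $d(t)\le2\theta$ and $F(1-\theta)\le C\theta^2$. This proves \eqref{pot}.

Choose $\theta=W/c$ with $c$ as in \eqref{pot}, and put $\psi=(1-\theta-u)^+$. Let $\Lambda/20\le r\le\Lambda/10$. Take a smooth $\zeta:\R\to[0,2]$ with $\zeta=0$ on $A_{r+1}$, $\zeta=2$ outside $A_r$, and $|\zeta''|\le C$. Set
\[
\omega=1-\theta-\zeta,\qquad\varphi=(\omega-u)^+,\qquad\tilde u=u+\varphi,\qquad
\Sigma=A_r\setminus A_{r+2T},\qquad X=\int_\Sigma\psi.
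\]
Then $0\le\varphi\le\psi\le2$. Also $\varphi=\psi$ on $A_{r+1}$, and $\varphi=0$ outside $A_r$. We estimate four contributions to $\cE(u;\varphi)\ge0$.

\emph{Short range.} Let $\langle\cdot,\cdot\rangle_j$ be the form of $\cL_j$. Since $\langle\omega-u,\varphi\rangle_j\ge\langle\varphi,\varphi\rangle_j$, this form contributes at most $\int\varphi\,\cL_j\omega$. We have $|\cL_j\omega|\le C$ everywhere, and $|\cL_j\omega|\le CT^{-2s}\le W^2$ on $A_{r+2T}$. So the contribution is at most $W^2\int\varphi+CX$.

\emph{Levels $j$ to $k$.} These contribute $\frac12\int(J_j+\dots+J_k)(z)Y_z\,dz$, where
\[
Y_z=\int\varphi(x)\big(2\tilde u(x)-\tilde u(x+z)-\tilde u(x-z)\big)dx-\frac12\int\big(\varphi(x+z)-\varphi(x)\big)^2dx.
\]
If $\varphi(x)>0$, then $\tilde u(x)\le1-\theta$. Hence $\tilde u(x)-\tilde u(y)\le2\cdot1_{y\notin A_r}+\psi(y)1_\Sigma(y)$ for all $y$. For $t,t'\in[0,2]$, we also have
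\[
\tfrac12(t-t')^2\ge|t-t'|-d(t)-d(t').
\]
Let $\varphi_1,\dots,\varphi_N$ be the values of $\varphi$ on a maximal progression with step $z$ in $A_r$. At the two adjacent points, the values are $\varphi_0=\varphi_{N+1}=0$. Therefore
\[
2(\varphi_1+\varphi_N)-\sum_{i=0}^N|\varphi_{i+1}-\varphi_i|\le2\min_{1\le i\le N}\varphi_i\le\frac2N\sum_{i=1}^N\varphi_i.
\]
Integrating over all such progressions gives
\begin{equation}\label{run}
Y_z\le2\int\frac{\varphi}{N_z}+2\int d(\varphi)+4X.
\end{equation}
By Lemma \ref{shell}(d), the contribution is at most $W^2\int\varphi+(w_j+\dots+w_k)\int d(\varphi)+CX$.

\emph{Levels above $k$.} The kernel $J_{>k}$ joins no two points of $A$. So it contributes
\[
W_{k+1}\int\varphi\,(u+\varphi/2)-\int\varphi\,J_{>k}*u\le W_{k+1}\int d(\varphi)-\frac{w_k}{20}\int\varphi.
\]
Here we used $u+\varphi/2\le1-\varphi/2$ and Lemma \ref{field}.

\emph{The potential.} By \eqref{pot}, it contributes at most $-W\int d(\varphi)+CW^2\int\varphi+CX$.

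The terms with $d(\varphi)$ cancel, and we obtain $(w_k/20-CW^2)\int\varphi\le CX$. Put $\Psi(r)=\int_{A_r}\psi$. Since $W^2\le k^{-1.4}w_k$, it follows that
\[
\Psi(r+2T)\le(1-cw_k)\Psi(r).
\]
Between $r=\Lambda/20$ and $r=\Lambda/11$, we can iterate this at least $cj^9\ge ck^8$ times. Since $\Psi\le4\Lambda_{k+1}\le e^{k^2}$, we get $\Psi(\Lambda/11)\le e^{k^2-ck^4}\le W^2$. As $\psi$ is $C$-Lipschitz on $A$, this gives $\psi\le CW$ on $A_{\Lambda/10}$.
\end{proof}

It remains to locate the transitions at the inner jumps.

\begin{lem}\label{fine}
There is $C_0$, depending only on $s,F,\varrho$, such that $u$ satisfies $(H_k)$ when $k_0$ is large.
\end{lem}

\begin{proof}
At points of the windows with $|\delta_B|>\Lambda/10$, the estimate follows from Lemma \ref{coarse} and \eqref{tail}. So consider an inner jump, and translate it to the origin. After changing all signs if necessary, $\tau_k$ jumps from $-1$ to $1$ there. We show that
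\begin{equation}\label{lower}
u(x)\ge Q(x-e_k)-CW\qquad\text{for }|x|\le0.3\Lambda.
\end{equation}
The same argument for $-u(-x)$ gives the upper bound.

Write \eqref{eq} as
\[
\cL_ju+Wu+F'(u)=f,\qquad f=J_{\ge j}*u,
\]
and let $|x|\le0.4\Lambda$. By Lemmas \ref{shell}(c) and \ref{coarse}, $|u(x+z)+u(x-z)|\le CW$ on the support of $J_j+\dots+J_k$, apart from a part of mass $w_k/n_k\le W^2$. So these levels contribute at most $CW^2$ to $|f|$. We estimate level $k+1$ by Lemma \ref{shell}(b), $(H_{k+1})$ and \eqref{tail}, and the higher levels by Lemma \ref{field}. With $P=\varrho*Q$, this gives
\[
f(x)\ge\alpha w_{k+1}P(x-e_{k+1})-\rho,\qquad\rho=C'W^2\ge W^2.
\]
The function $P$ is odd and nondecreasing, and $P'\ge c$ on $[-D,D+1]$.

Let $V=v[J_{<j},W,\alpha w_{k+1}P]$. Since $Q=v[J_{<j},W,J_{\ge j}*Q]$, Lemma \ref{layer} gives $\|V-Q\|_\infty\le CW$. Let $b(x)=\beta(x/\Lambda)$, where $\beta\ge0$ is smooth, vanishes on $[-0.3,0.3]$, and equals $3$ outside $(-0.4,0.4)$. Put $\eta=3\rho/\lambda$ and
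\[
\Theta(t)=\sup_{x\in\R}\big(V(x-t)-u(x)-b(x)\big),\qquad e_k\le t\le\Lambda/5.
\]

Suppose that $\Theta(t)\ge\eta$. Then the supremum is attained at a point $x_0$ with $|x_0|<0.4\Lambda$. Write $V_0=V(x_0-t)$ and $u_0=u(x_0)$, so that $V_0-u_0=\Theta(t)+b(x_0)\ge\eta$. The operator $\cL_j$ is nonnegative at a global maximum. The two equations and \eqref{cutoff} therefore give
\begin{equation}\label{touch}
F'(V_0)-F'(u_0)\le2\rho-\alpha w_{k+1}\big(P(x_0-e_{k+1})-P(x_0-t)\big)\le2\rho.
\end{equation}
Since $\lambda\eta=3\rho$, the numbers $u_0,V_0$ cannot both lie within $2\gamma$ of $1$, or both within $2\gamma$ of $-1$. The first would happen if $x_0>\Lambda/10$, by Lemma \ref{coarse}. The second would happen if $x_0\le t-D$. Hence
\[
t-D<x_0\le\Lambda/10.
\]
This is impossible for $t=\Lambda/5$, so $\Theta(\Lambda/5)<\eta$.

Now suppose that $\Theta(t)=\eta$ for some $t$. Then $b(x_0)=0$ and $V_0-u_0=\eta$. We must have $x_0<t+D$, since otherwise both values would lie within $2\gamma$ of $1$. So $|x_0-t|<D$, and \eqref{touch} yields
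\[
cw_{k+1}(e_k-e_{k+1})\le2\rho+C\eta\le C'W^2.
\]
The left side is at least $ck^{-5.2}$. By \eqref{lag}, the right side is at most $C'k^{-5.4}$. This is a contradiction when $k_0$ is large.

By continuity, $\Theta(e_k)<\eta\le W$, which proves \eqref{lower}. The constants in \eqref{lower}, \eqref{tail} and Lemma \ref{coarse} do not depend on $C_0$. We take $C_0$ to be their sum, and then choose $k_0$.
\end{proof}

Now we prove the main results.

\begin{proof}[Proof of Theorem \ref{main}]
Take $k_0$ so large that also $k_0^{-3}<\varepsilon$. The windows of all levels are pairwise disjoint. So there is a Lipschitz function $\bar u:\R\to[-1,1]$ with
\[
\bar u(\pm g_a+x)=Q(\delta_{B_a^k}(x)),\qquad g_a\in G_k,\quad|x|\le L_k/2,\quad k\ge k_0.
\]
Let $u_\ell$ be a minimizer in $(-2\Lambda_{\ell+1},2\Lambda_{\ell+1})$ with exterior data $\bar u$. It satisfies $(H_i)$ for all $i>\ell$. By Lemma \ref{fine} and downward induction, it satisfies $(H_k)$ for all $k\ge k_0$. So the conclusion of Lemma \ref{coarse} holds for every $k\le\ell$.

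A subsequence of $(u_\ell)$ converges in $C^1_{\rm loc}$ to a class A minimizer $u$. At level $k$, we have $\tau_k=1$ within $\Lambda_k$ of $\pm2g_1$, and $\tau_k=-1$ within $\Lambda_k$ of $\pm M_k$. Hence $u(\pm2g_1)\to1$ and $u(\pm M_k)\to-1$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ising}]
Let $K(\pm1)=1$, let $K(\pm g)=w_k/(2n_k)$ for $g\in G_k$, and let $K=0$ otherwise. All jumps of our patterns are integers, so we place the spins on $\Z+\frac12$. Up to a constant, the energy is $\frac12\sum_{x<y}K(x-y)(\sigma_x-\sigma_y)^2$.

Suppose that $\sigma$ minimizes the energy in $(-2\Lambda_{k+1},2\Lambda_{k+1})$, and equals $\tau_i$ on the windows of each level $i>k$. By Lemma \ref{shell}(a), these levels exert exactly the field $w_{k+1}S_k$ on $A^\pm$. Let $\varphi=1-\sigma$ on $A^+$ and $\varphi=0$ elsewhere, so that $d(\varphi)=0$. The proof of \eqref{run} applies to sums, with $r=\theta=X=0$. Thus adding $\varphi$ changes the energy by at most
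\[
\sum_{x\in A^+}\varphi(x)\Big(\sum_{|z|\le\Lambda_{k+1}}\frac{K(z)}{N_z(x)}-\frac{w_{k+1}}{12}\Big).
\]
Let $j=j(k)$. The components of $A^+$ have length at least $\Lambda_j$, so $N_z\ge j^9/2$ for $0<|z|\le T_j$. By Lemma \ref{shell}(d), the inner sum is at most $6j^{-9}+W_j^2<w_{k+1}/12$. Hence $\varphi=0$. In the same way, $\sigma=-1$ on $A^-$.

In particular, $\sigma=\tau_k$ on the windows of level $k$. Downward induction and compactness give a ground state that equals $\tau_k$ on $A^+\cup A^-$ at every level.
\end{proof}

\section{A monotonicity theorem for regular or decaying kernels}\label{sec:pos}

We show that the spatial difference $u(\cdot+t)-u$ of a minimizer has a sign. The comparison with translates is in the spirit of \cite{SV,CSV}. Summation by parts against a regular coupling, as in case (a), was used for spin chains in \cite{FVV}.

\begin{proof}[Proof of Theorem \ref{pos}]
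Write $\cL=\cL^0+\cI_K$. If $s=1$, then $\cL^0=-\Delta$ and $K=J$. If $s<1$, then $\cL^0$ is the part of $(-\Delta)^s$ with $|z|<1$, and $K=J+c_s|z|^{-1-2s}1_{|z|\ge1}$. Decompose $K=K_1+K_2$, with $K_2=0$ in case (a) and $K_2=J$ in case (b). In both cases, $\int(1+|z|)\,|dK_1|<\infty$. Put
\[
\kappa(R)=\frac1R+\int K(z)\min\Big(1,\frac{1+|z|}R\Big)dz,\qquad
\kappa_2(R)=\int K_2(z)\min\Big(1,\frac{1+|z|}R\Big)dz.
\]
Then $\kappa(R)\to0$. In case (b), we have $\kappa_2=o(R^{-\nu})$ and $\kappa=O(R^{\nu-1})$. So in both cases
\begin{equation}\label{small}
R\,\kappa(R)\,\kappa_2(R)\to0.
\end{equation}

Let $u$ be a class A minimizer. Fix $t>0$, and put $v=u(\cdot+t)$ and $h=v-u$. Constants may now depend on $t$ and $J$. Let $I$ be an interval of length at most $6R$, with $R\ge1$. Compare $u$ with a function that equals $1$ on the $(t+1)$-neighborhood of $I$ and is joined to $u$ over two unit intervals. The $\cL^0$-energy on this neighborhood controls $\int_Ih^2$. Hence
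\begin{equation}\label{energy}
\int_I\big(F(u)+h^2\big)\le CR\kappa(R).
\end{equation}

Let $\eta_r(x)=\eta(|x|-r)$, where $\eta$ is smooth and decreases from $1$ to $0$ on $[0,1]$. Put $\varphi_r=\eta_rh$. Since $v$ is also a minimizer,
\begin{align*}
0\le\cE(u;\varphi_r)&\le\cE(u;\varphi_r)+\cE(v;-\varphi_r)\\
&=-\langle\eta_rh,(1-\eta_r)h\rangle+\int\big(F(u+\varphi_r)+F(v-\varphi_r)-F(u)-F(v)\big)\\
&\le C\int_{||x|-r|\le1}|h|+\iint K(x-y)\,\eta_r(x)h(x)\,(1-\eta_r(y))h(y)\,dx\,dy.
\end{align*}
We average this over $r\in[R,2R]$.

For the term with $K_1$, put $G(y)=K_1(x-y)(1-\eta_r(y))$. Then
\[
\Big|\int Gh\Big|=\Big|\int\big(G(y-t)-G(y)\big)u(y)\,dy\Big|\le t\operatorname{Var}(G)\le C\int_{|z|\ge r-|x|}|dK_1|.
\]
The right side is an integrable function of $r-|x|\in[-1,\infty)$. So this term and the local term have average at most
\[
\frac CR\int_{|x|\le3R}|h|\le C\sqrt{\kappa(R)}.
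\]
For the term with $K_2$, the average of $\eta_r(x)(1-\eta_r(x+z))$ is at most $\min(1,(1+|z|)/R)\,1_{|x|\le3R}$. By the Cauchy--Schwarz inequality and \eqref{energy}, this term has average at most $CR\kappa(R)\kappa_2(R)$. By \eqref{small}, there are $r_i\to\infty$ such that $\varphi_i=\varphi_{r_i}$ satisfies $\epsilon_i:=\cE(u;\varphi_i)\to0$.

Since $\langle\varphi_i^+,\varphi_i^-\rangle\le0$, we have
\[
\cE(u;\varphi_i^+)+\cE(u;-\varphi_i^-)\le\epsilon_i.
\]
Both terms are nonnegative. So for every compactly supported Lipschitz function $\xi$,
\[
\cE(u+\varphi_i^+;\xi)=\cE(u;\varphi_i^++\xi)-\cE(u;\varphi_i^+)\ge-\epsilon_i.
\]
Letting $i\to\infty$, we find that $\max(u,v)$ is a class A minimizer, and hence a smooth solution of \eqref{eq}. By the strong maximum principle, $v>u$ everywhere, or $v<u$ everywhere, or $v\equiv u$.

If $v\equiv u$ for some $t>0$, then $u$ is periodic. By \eqref{energy}, $F(u)\equiv0$, so $u\equiv\pm1$. Otherwise $u$ is injective, and therefore strictly monotone.
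\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} G. Alberti and G. Bellettini, A nonlocal anisotropic model for phase transitions, Part I: the optimal profile problem, \emph{Math. Ann.} 310 (1998).
\bibitem{AL} S. Aubry and P. Y. Le Daeron, The discrete Frenkel--Kontorova model and its extensions I, \emph{Physica D} 8 (1983).
\bibitem{Ban} V. Bangert, On minimal laminations of the torus, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 6 (1989).
\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991).
\bibitem{Bos} \'A. P. Bosznay, On the lower estimation of non-averaging sets, \emph{Acta Math. Hungar.} 53 (1989).
\bibitem{Buc} C. Bucur, A symmetry result in $\R^2$ for global minimizers of a general type of nonlocal energy, arXiv:1708.04924.
\bibitem{CS} X. Cabr\'e and Y. Sire, Nonlinear equations for fractional Laplacians II, \emph{Trans. Amer. Math. Soc.} 367 (2015).
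\bibitem{CFFFS} H. Chan, X. Fern\'andez-Real, A. Figalli, E. Florit-Simon and J. Serra, Stable solutions of the Allen--Cahn equation in dimension three are one-dimensional, arXiv:2609.30194.
\bibitem{CSV} E. Cinti, J. Serra and E. Valdinoci, Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces, \emph{J. Differential Geom.} 112 (2019).
\bibitem{CP} M. Cozzi and T. Passalacqua, One-dimensional solutions of non-local Allen--Cahn-type equations with rough kernels, \emph{J. Differential Equations} 260 (2016).
\bibitem{FVV} M. Fannes, P. Vanheuverzwijn and A. Verbeure, Energy-entropy inequalities for classical lattice systems, \emph{J. Stat. Phys.} 29 (1982).
\bibitem{HRSV} F. Hamel, X. Ros-Oton, Y. Sire and E. Valdinoci, A one-dimensional symmetry result for a class of nonlocal semilinear equations in the plane, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017).
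\bibitem{LLWWWW} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei and K. Wu, Stable De Giorgi conjecture of the Allen--Cahn equation in $\R^3$, arXiv:2609.21680.
\bibitem{LWW} Y. Liu, K. Wang and J. Wei, Global minimizers of the Allen--Cahn equation in dimension $n\ge8$, \emph{J. Math. Pures Appl.} 108 (2017).
\bibitem{LWWW} H. Lu, S. Wang, J. Wei and Y. Wu, Entire monotone solutions of the anisotropic Allen--Cahn equation in dimension 5, arXiv:2608.30904.
\bibitem{PSV} G. Palatucci, O. Savin and E. Valdinoci, Local and global minimizers for a variational energy involving a fractional norm, \emph{Ann. Mat. Pura Appl.} 192 (2013).
\bibitem{Sav} O. Savin, Regularity of flat level sets in phase transitions, \emph{Ann. of Math.} 169 (2009).
\bibitem{SV} O. Savin and E. Valdinoci, Some monotonicity results for minimizers in the calculus of variations, \emph{J. Funct. Anal.} 264 (2013).
\end{thebibliography}
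\end{document}
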